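# Wave packet parametrices without smallness: sharp conditions along broken bicharacteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzuola, Metcalfe and Tataru proved wave packet bounds for $D_t+a^w+ib^w$ when the derivatives of the symbol have small integrals along the Hamilton flow. We show that their smallness hypothesis cannot simply be deleted, even when $b=0$, and we find optimal growth conditions that replace it. Let $\Lambda(k)$ be the largest integral of $|\nabla^2(a+ib)|$ along a chain of $k$ bicharacteristics joined by unit jumps. For real symbols the sharp condition is $\Lambda(k)=o(k)$. For complex symbols it is $\sum 1/(k\Lambda(k))=\infty$, together with Mizohata's condition. A quantitative version contains the earlier theorem, gives decay of all orders under one fixed hypothesis, and needs no assumption on $\nabla b$.

## 1. Introduction

### 1.1. Setting

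Write $d=2n$ and $z=(x,\xi)\in\mathbb R^d$. We study
$$P=D_t+\operatorname{Op}(p(t)),\qquad p=a+ib,\qquad 0\le t\le1,$$
where $a,b$ are real, $D_t=-i\partial_t$, and Op is the Weyl quantization. Let $\chi(t,s)$ be the flow of $H_a=(a_\xi,-a_x)$. The *ray with label* $z$ is $z^t=\chi(t,0)z$. Put
$$\|f\|_\chi=\sup_z\int_0^1|f(t,z^t)|\,dt,\qquad F_k=\sum_{2\le|\alpha|\le k}|\partial_z^\alpha p|,\qquad M=\sup_{z,\ s\le t}\int_s^t b(\tau,z^\tau)\,d\tau .$$
The condition $M<\infty$ is Mizohata's condition [Mi].

We call $p$ **admissible** if all $\partial_z^\alpha p$ are continuous, the flow is global, and $\|F_k\|_\chi<\infty$ for every $k$. In the notation of [MMT] this means $a,b\in S^{(2)}L^1_\chi$. The maps $\chi(t,s)$ preserve measure. By Gronwall's inequality they have a common Lipschitz constant $L\ge1$, for example $L=\exp\|\nabla^2a\|_\chi$.

Define
$$\phi_z(y)=\pi^{-n/4}e^{-|y-x|^2/2+i\xi\cdot(y-x)},\qquad Tu(z)=(2\pi)^{-n/2}\langle u,\phi_z\rangle .$$
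Let $\Sigma^m$ be the Hilbert space of $u\in\mathcal S'$ with $\langle z\rangle^mTu\in L^2$. These spaces have intersection $\mathcal S$ and union $\mathcal S'$, and $\Sigma^{-m}$ is dual to $\Sigma^m$. A function $u(t)$ is *tempered* if it is absolutely continuous with values in some $\Sigma^m$.

We say that $p$ has the **wave packet property (WP)** if the following three statements hold.

* For every $s$ and $u_0\in\mathcal S'$, the problem $Pu=0$, $u(s)=u_0$ has a unique tempered solution $S(t,s)u_0$ on $[s,1]$.
* The operators $S(t,s)$ are uniformly bounded on $L^2$ and strongly continuous in $t$.
* For every $N$,
$$|\langle S(t,s)\phi_w,\phi_z\rangle|\le C_N\langle z-\chi(t,s)w\rangle^{-N},\qquad 0\le s\le t\le1. \tag{1.1}$$

### 1.2. Previous results

Tataru [T2] and Koch–Tataru [KT] proved (1.1) for real symbols whose derivatives of order at least two are bounded. Later work treats Sjöstrand-class regularity [CNR], dissipative equations [Ni], magnetic operators [FW] and $C^{1,1}$ coefficients [ST]. In these papers the bounds on the symbol are uniform in phase space at each time. The same is true of the $L^1_tL^\infty_x$ theory for the wave equation [T1].

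For symbols controlled only along rays, the best result I know is that of Marzuola, Metcalfe and Tataru. Let $\kappa_N$ be the largest of the numbers $\|\partial^\alpha a\|_\chi$, $2\le|\alpha|\le N$, plus the largest of the numbers $\|\partial^\alpha b\|_\chi$, $1\le|\alpha|\le N$. Define $\kappa_0$ in the same way using only $\nabla^2a$ and $\nabla b$.

**Theorem [MMT].** *If $p$ is admissible, $\|\nabla b\|_\chi<\infty$, and $e^{2M}\kappa_0\kappa_{4N}\ll1$ for a large $N$, then (1.1) holds for that $N$.*

They also observe that equiintegrability along rays can replace smallness, because it gives smallness on short time intervals.

### 1.3. New results

A **broken ray** $\gamma$ with $k$ pieces is given by times $0=t_0\le t_1\le\dots\le t_k=1$ and labels $z_1,\dots,z_k$. It equals $z_j^t$ on $(t_{j-1},t_j)$. Pieces of zero duration are allowed. Its *jumps* are $h_j=|z_{j+1}-z_j|$. Write $\int_\gamma f=\int_0^1f(t,\gamma(t))\,dt$, and set
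$$\Lambda(k)=\sup\Big\{\int_\gamma|\nabla^2p| : \gamma\text{ has at most $k$ pieces and all }h_j\le1\Big\}.$$
Every admissible symbol satisfies $\Lambda(k)\le k\|\nabla^2p\|_\chi$.

**Theorem 1 (no smallness).** *Let $p$ be admissible.*

*(a) If $b=0$ and $\Lambda(k)=o(k)$, then WP holds.*

*(b) If $\sum_k 1/(k\Lambda(k))=\infty$, with the convention $1/0=\infty$, then WP holds if and only if $M<\infty$.*

Both conditions are optimal as conditions on the growth of $\Lambda$.

**Theorem 2 (sharpness).** *In every dimension there are admissible symbols $p\in C^\infty([0,1]\times\mathbb R^d)$, with $\|\partial^\alpha p\|_\chi<\infty$ for all $|\alpha|\ge0$ and hence $M<\infty$, of the following two kinds.*

*(a) The symbol is real, (1.1) fails for every $N>0$, and the problem $Pu=0$, $u(0)=\phi_0$ has no solution in $C([0,1];L^2)$.*

*(b) Given any nondecreasing $\Omega:[1,\infty)\to[1,\infty)$ with $\sum_k1/(k\Omega(k))<\infty$, one can have $a=0$ and $\Lambda(k)\le C\Omega(k)$, while the solution with $u(0)=\phi_0$ is unbounded in $L^2$ on $[0,1)$.*

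For examples covered by Theorem 1, take $p=\sum_j\psi_j(t)q(z-z_j)$. Here $q\in C_c^\infty$ is nonzero, its translates are supported in disjoint balls, and the $\psi_j$ are bumps of integral one on disjoint time intervals. If $|z_j|=c2^j$, then $\Lambda(k)=O(\log(k+1))$, and every complex $q$ is allowed. If $|z_j|=cj^2$, then $\Lambda(k)=O(\sqrt k)$, and every real $q$ is allowed. These symbols can be arbitrarily large and are never equiintegrable.

Theorem 1 follows from a quantitative result. Define two costs of a jump,
$$c_{\rm lin}(h)=1+h,\qquad c_{\log}(h)=1+\log(1+h).$$
For $*\in\{{\rm lin},\log\}$ put $c_*(\gamma)=\sum_jc_*(h_j)$. Let $\lambda_*(f)$ be the infimum of those $\varepsilon>0$ for which there is $A<\infty$ with
$$\int_\gamma|f|\le A+\varepsilon\,c_*(\gamma)\quad\text{for all broken rays }\gamma. \tag{1.2}$$
These are monotone seminorms, and $\lambda_{\rm lin}\le\lambda_{\log}\le\|\cdot\|_\chi$. Fix $\nu=8n+6$.

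**Theorem 3.** *There is $\varepsilon_0=\varepsilon_0(n,L)>0$ such that the following hold for admissible $p$.*

*(a) If $M<\infty$ and $e^M\lambda_{\log}(F_\nu)\le\varepsilon_0$, then WP holds.*

*(b) If $b=0$ and $\lambda_{\rm lin}(F_\nu)\le\varepsilon_0$, then WP holds.*

*(c) WP implies $M<\infty$.*

The proof bounds $C_N$ using $N+\nu$ derivatives of $p$, compared with $4N$ in [MMT].

**Corollary 4.** *Let $p$ be admissible with $M<\infty$. Each of the following implies WP.*

*(a) $e^{2M}\kappa_0\kappa_{2\nu}\le c(n)$, for a suitable $c(n)>0$.*

*(b) $\|\nabla^kp\|_\chi\le\delta$ for $3\le k\le\nu$, where $\delta>0$ depends only on $n$ and an upper bound for $M+\|\nabla^2p\|_\chi$.*

*(c) $\|1_J\nabla_\xi^2p\|_\chi\to0$ uniformly as the length of the time interval $J$ tends to zero.*

Part (a) contains the theorem of [MMT]: their hypothesis for a single $N\ge4n+3$ gives decay of every order. Part (b) allows large second derivatives. Part (c) removes smallness entirely for admissible second-order differential operators with bounded leading coefficients.

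We start from the phase space equation of [T2, MMT]. Its error term is absorbed by an escape function, in the spirit of Doi [Do]. We build that function by optimizing over broken rays, as in the Lax–Oleinik formula.

In Sections 2–5, constants denoted $C$ depend only on $n$ and $L$, and subscripts indicate further dependence.

## 2. Broken rays

**Lemma 2.1.** *Let $[\,\cdot\,]$ be any of $\|\cdot\|_\chi$, $\lambda_{\rm lin}$, $\lambda_{\log}$.*

*(a) If $g\ge0$ is radial and nonincreasing, then $[g*|f|]\le L^d\|g\|_{L^1}[f]$, where the convolution is in $z$.*

*(b) If $q$ is smooth in $z$, $0<j<m$, and $[q]$, $[\nabla^mq]$ are finite, then $[\nabla^jq]\le C_m[q]^{1-j/m}[\nabla^mq]^{j/m}$.*

*Proof.* The flow is bilipschitz and preserves measure, so
$$(g*|f|)(t,z^t)\le\int g(y/L)\,|f|(t,(z+y)^t)\,dy .$$
Adding $y$ to every label of a broken ray does not change its jumps. This proves (a).

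For (b), take $g(z)=|z|^{1-d}1_{|z|<1}$ and $g_r=r^{-d}g(\cdot/r)$. Sobolev's integral representation on a ball of radius $r$ gives
$$|\nabla^jq|\le C_m\big(r^{-j}g_r*|q|+r^{m-j}g_r*|\nabla^mq|\big).$$
Apply (a) and optimize over $r>0$. ∎

**Lemma 2.2.** *Let $f=|\nabla^2p|$.*

*(a) If $\Lambda(k)=o(k)$, then $\lambda_{\rm lin}(f)=0$.*

*(b) If $\sum1/(k\Lambda(k))=\infty$, then $\lambda_{\log}(f)=0$.*

*(c) If $\|f\|_\chi\le\kappa$ and $L\|\nabla^3p\|_\chi\le\eta$, with $\kappa,\eta>0$, then $\lambda_{\log}(f)\le\kappa/\log(1+\kappa/\eta)$.*

*Proof.* (a) By inserting pieces of zero duration, a jump $h$ can be replaced by at most $1+h$ jumps of size at most one. Hence $\int_\gamma f\le\Lambda(\lfloor1+c_{\rm lin}(\gamma)\rfloor)$, which gives the claim.

(b) We may assume $f\not\equiv0$. Let $\gamma$ have $k$ jumps. For an integer $r\ge1$, let $n_r$ be the number of jumps larger than $2^r$. Cut $\gamma$ at those jumps, and also at every jump whose index is a multiple of $2^r$.

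This gives at most $1+n_r+2^{-r}k$ parts. Each part has fewer than $2^r$ jumps, all of size at most $2^r$. After subdividing these into unit jumps, the part has at most $4^r$ pieces. Therefore
$$\int_\gamma f\le(1+n_r+2^{-r}k)\,\Lambda(4^r).$$
Divide by $\Lambda(4^r)$ and sum over $r\le m$. Since $\sum_rn_r\le\sum_j\log_2(1+h_j)$, we get
$$\Big(\sum_{r=1}^m\frac1{\Lambda(4^r)}\Big)\int_\gamma f\le m+2c_{\log}(\gamma).$$
By Cauchy condensation, the sum in parentheses tends to infinity with $m$.

(c) The function $\Phi(t,z)=\int_0^tf(\tau,z^\tau)\,d\tau$ takes values in $[0,\kappa]$ and is $\eta$-Lipschitz in $z$. For a broken ray with $k$ pieces,
$$\int_\gamma f=\Phi(1,z_k)+\sum_{j<k}\big(\Phi(t_j,z_j)-\Phi(t_j,z_{j+1})\big)\le\kappa+\sum_j\min(\kappa,\eta h_j).$$
By concavity, $\min(\kappa,\eta h)\le\kappa\log(1+h)/\log(1+\kappa/\eta)$. ∎

**Lemma 2.3 (escape function).** *Let $f\ge0$ be lower semicontinuous and satisfy (1.2). Then there is a Borel function $G$ with $0\le G\le A$ such that, for $s\le t$,*
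$$G(t,z)-G(s,z)\ge\int_s^tf(\tau,z^\tau)\,d\tau,\qquad |G(t,z)-G(t,w)|\le\varepsilon c_*(|z-w|). \tag{2.1}$$

*Proof.* Set
$$G(t,z)=\sup\Big\{\int_0^tf(\tau,\gamma(\tau))\,d\tau-\varepsilon c_*(\gamma):\ \gamma\text{ has last label }z\Big\}.$$
Then $0\le G\le A$, and $G$ is lower semicontinuous by Fatou's lemma. For the first inequality, take a competitor for $G(s,z)$ and replace each break time $t_j$, $j<k$, by $\min(t_j,s)$. For the second, append a last piece of zero duration with label $w$. ∎

**Proof of Theorem 1 from Theorem 3.** Lemma 2.2 gives $\lambda_*(\nabla^2p)=0$ for the relevant cost. Lemma 2.1(b) then gives $\lambda_*(F_\nu)=0$, so Theorem 3 applies. ∎

**Proof of Corollary 4 from Theorem 3.** (a) We may assume $c(n)\le1$. Then $\kappa_0\le1$, so $L$ can be bounded in terms of $n$. Lemma 2.1(b), applied to $\nabla^2a$ and $\nabla b$ with $m=2j$, gives $\|F_\nu\|_\chi\le C\sqrt{\kappa_0\kappa_{2\nu}}$.

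(b) Use Lemma 2.2(c) for the second derivatives, and $\lambda_{\log}\le\|\cdot\|_\chi$ for the higher ones.

(c) A unitary dilation replaces $p$ by $p_h(t,x,\xi)=p(t,hx,\xi/h)$, where $0<h<1$. This maps rays to rays, preserves $M$, and multiplies $\partial_x^\alpha\partial_\xi^\beta p$ by $h^{|\alpha|-|\beta|}$.

If $|\beta|\le1$, this factor is at most $h^{|\alpha|+|\beta|-2}$. If $|\beta|\ge2$, Lemma 2.1(b) gives $\|1_J\partial_x^\alpha\partial_\xi^\beta p\|_\chi\to0$ as $|J|\to0$. So on intervals $J$ that are short enough in terms of $h$, the ray norms of $\nabla^2p_h$ are $O(1)$, and those of $\nabla^kp_h$, $3\le k\le\nu$, are $O(h)$. The implied constants do not depend on $h$.

Fix $h$ small. Part (b) applies on each such $J$, because rescaling time does not change the ray integrals. Finally, bounds of the form (1.1) relative to bilipschitz maps hold for dilations and are preserved by composition. Undo the dilation and compose over finitely many intervals. ∎

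## 3. The equation in phase space

We have $T^*T=I$. The projection $TT^*$ has kernel $\Pi(z,w)=(2\pi)^{-n}\langle\phi_w,\phi_z\rangle$, of modulus $(2\pi)^{-n}e^{-|z-w|^2/4}$. In particular, polynomially weighted $L^2$ bounds for $Tu$ imply the corresponding pointwise bounds.

With $\mathcal J(x,\xi)=(-\xi,x)$, the standard Gaussian computation [MMT, §3] gives
$$|\langle\operatorname{Op}(q)\phi_w,\phi_z\rangle|=\pi^{-n}\Big|\int q(\zeta)e^{-|\zeta-\frac{z+w}2|^2}e^{i\zeta\cdot\mathcal J(z-w)}\,d\zeta\Big|.$$
Integrating by parts,
$$|\langle\operatorname{Op}(q)\phi_w,\phi_z\rangle|\le C_k\langle z-w\rangle^{-k}\sum_{|\alpha|\le k}\int|\partial^\alpha q(\zeta)|\,e^{-\frac12|\zeta-\frac{z+w}2|^2}d\zeta. \tag{3.1}$$

Let $q_{t,z}$ be $p(t,\cdot)$ minus its first-order Taylor polynomial at $z$. For integers $\ell\ge0$, define
$$E(t,z,w)=-i(2\pi)^{-n}\langle\operatorname{Op}(q_{t,z})\phi_w,\phi_z\rangle,\qquad f_\ell=\langle\cdot\rangle^{-d-1}*F_{\ell+3d+4}.$$
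**From now on, $f=f_{d+2}=\langle\cdot\rangle^{-d-1}*F_\nu$.** Each $f_\ell$ is lower semicontinuous. Lemma 2.1 and Peetre's inequality give
$$\|f_\ell\|_\chi<\infty,\qquad\lambda_*(f)\le C\lambda_*(F_\nu),\qquad f_\ell(t,z)\le C\langle z-w\rangle^{d+1}f_\ell(t,w). \tag{3.2}$$

**Lemma 3.1.** *We have*
$$|\nabla^2p(t,\zeta)|\le C\langle\zeta-z\rangle^{d+1}f(t,z),\qquad|E(t,z,w)|\le C_\ell f_\ell(t,z)\langle z-w\rangle^{-\ell-d-1}. \tag{3.3}$$
*For each $m$, the norm of $\operatorname{Op}(p(t)):\Sigma^{m+d+3}\to\Sigma^m$ is integrable in $t$.*

*Proof.* Put $k=\ell+2d+4$. The embedding $W^{d,1}\subset L^\infty$ on unit balls gives $F_k(t,\zeta)\le C_\ell\langle\zeta-z\rangle^{d+1}f_\ell(t,z)$. This contains the first bound. By Taylor's formula,
$$|\partial^\alpha q_{t,z}(\zeta)|\le C_\ell\langle\zeta-z\rangle^{d+3}f_\ell(t,z),\qquad|\alpha|\le k.$$
Inserting this in (3.1) gives the second bound.

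Now take $z=0$. The function $f_\ell(t,0)$ is integrable by (3.2), and $p-q_{t,0}$ is affine with bounded coefficients. The last claim follows from (3.1) and Schur's test. ∎

Let $v=Tu$, and let $\mathbf v(z)=T[(y-x)u](z)$, where $y$ is the variable of $u$. Direct computation gives
$$\mathbf v=(\nabla_x-i\xi)v=i\nabla_\xi v,\qquad T[(D_y-\xi)u](z)=-i\mathbf v.$$
Write $E$ also for the integral operator with kernel $E$. Then
$$-iT\operatorname{Op}(p)u=-ipv+(b_x-a_\xi)\cdot\mathbf v-i(a_x+b_\xi)\cdot\mathbf v+Ev.$$
Use the first formula for $\mathbf v$ in the second term and the second formula in the third term. We obtain
$$-iT\operatorname{Op}(p)u=-X\cdot\nabla v+(b+i\theta)v+Ev,\qquad X=H_a-\nabla b, \tag{3.4}$$
where $\theta=\xi\cdot(a_\xi-b_x)-a$ is real.

If $u$ is tempered and $Z(t)$ is an integral curve of $X$, then $v(t,Z(t))$ is absolutely continuous, and
$$\frac d{dt}v(t,Z(t))=\big((b+i\theta)v+Ev+iTPu\big)(t,Z(t)). \tag{3.5}$$

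### Reduction to an a priori estimate

An *$(N,\rho)$-weight* is a positive function $W$ with
$$W(w)\le(1+|z-w|/\rho)^NW(z)\quad\text{for all }z,w.$$
Examples are $(\rho+|z-z_0|)^k$ with $|k|\le N$, and positive linear combinations of these. For $\mathcal X=L^2$ or $L^\infty$, write $\|u\|_{t,W}$ for the $\mathcal X$ norm of $z\mapsto Tu(z^t)/W(z)$.

We call $p$ *stable* if, for one choice of $\mathcal X$ and every integer $N\ge1$, there are $\rho_N\ge1$ and $B_N$ such that
$$\sup_{s\le t\le s'}\|u(t)\|_{t,W}\le B_N\Big(\|u(s)\|_{s,W}+\int_s^{s'}\|Pu(t)\|_{t,W}\,dt\Big). \tag{3.6}$$
This is required for every $(N,\rho_N)$-weight $W$, every $[s,s']\subset[0,1]$, and every tempered $u$ on $[s,s']$ satisfying
$$\sup_{t,z}\ \langle z\rangle^d\,|Tu(t,z^t)|/W(z)<\infty. \tag{3.7}$$

The time-reversed adjoint has symbol $p^\dagger(t)=-\overline{p(1-t)}$. Its rays are those of $p$, run backwards, and it has the same $L$ and $M$. Relabelling the rays at time $1$ changes the seminorms $\lambda_*$ by a factor of at most $L$. So, after decreasing $\varepsilon_0$, the next lemma reduces Theorem 3(a,b) to proving stability.

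**Lemma 3.2.** *If $p$ and $p^\dagger$ are stable, then $p$ has WP.*

*Proof. Uniqueness and decay.* Let $u$ be a tempered solution and let $k\ge0$. Choose an integer $m>k$ such that $|Tu(t,z^t)|=O(\langle z\rangle^{m-d})$ uniformly in $t$. Then (3.7) holds for
$$W=(\rho_m+|z|)^{-k}+\delta(\rho_m+|z|)^m.$$
Apply (3.6) and let $\delta\to0$. This proves uniqueness. It also shows that a solution with Schwartz data is bounded in $\mathcal S$.

*Existence for $u_0\in\mathcal S$.* Let $\psi\in C^1([s,1];\mathcal S)$ with $\psi(1)=0$. Stability of $p^\dagger$, with $W=(\rho_{d+1}+|z|)^{-d-1}$, bounds $\|\psi(s)\|_{L^2}$ by a constant times $\|P^*\psi\|_{L^1\Sigma^{d+1}}$. By Hahn–Banach there is $u\in L^\infty\Sigma^{-d-1}$ with
$$\int_s^1\langle u,P^*\psi\rangle\,dt=-i\langle u_0,\psi(s)\rangle$$
for all such $\psi$. By Lemma 3.1, $\partial_tu\in L^1\Sigma^{-2d-4}$. Thus $u$ is a tempered solution, and $u(s)=u_0$.

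*Kernel bound.* The solution with data $\phi_{z_0^s}$ is bounded in $\mathcal S$. Hence (3.6) applies to it with $W=(\rho_N+|z-z_0|)^{-N}$. The right side is bounded uniformly in $s$ and $z_0$. Since the flow is bilipschitz, (1.1) follows.

*General data.* For $u_0\in\mathcal S'$, the integral $(2\pi)^{-n/2}\int Tu_0(w)S(t,s)\phi_w\,dw$ converges in $C([s,1];\Sigma^{-m})$ for large $m$, by (1.1). It solves the Cauchy problem. Schur's test and (1.1) give the uniform $L^2$ bound. Continuity in $L^2$ holds for Schwartz data, and hence for $L^2$ data by density. ∎

## 4. Complex symbols

Equation (3.5) transports along $X$, while our hypotheses concern $H_a$. We have no bound on the difference $\nabla b$. The next lemma replaces such a bound: a curve that leaves a ray is damped by a Gaussian factor.

**Lemma 4.1.** *Suppose that on $[\tau,t]$ an integral curve $Z$ of $X$ and a ray $w^\sigma$ both stay within distance $r\ge1$ of a ray $z^\sigma$. Put $y(\sigma)=Z(\sigma)-w^\sigma$. Then*
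$$\Big|\int_\tau^t\big(b(\sigma,Z(\sigma))-b(\sigma,w^\sigma)\big)d\sigma+\frac{|y(t)|^2-|y(\tau)|^2}2\Big|\le Cr^{d+3}\int_\tau^tf(\sigma,z^\sigma)\,d\sigma.$$

*Proof.* We have
$$\frac d{d\sigma}\frac{|y|^2}2=y\cdot\big(H_a(Z)-H_a(w^\sigma)\big)-y\cdot\nabla b(Z).$$
By Taylor's formula this equals $b(w^\sigma)-b(Z)$, up to an error of at most $Cr^2\sup_{B(z^\sigma,r)}|\nabla^2p|$. Use (3.3) and integrate. ∎

### Proof of Theorem 3(a)

We prove stability with $\mathcal X=L^\infty$. Choose $1\le R\le C\sqrt{1+M}$ such that
$$e^{M+1-R^2/(2L^2)}(1+R)\le1/8. \tag{4.1}$$
Let $K=C_*e^M$, where the large constant $C_*=C_*(n,L)$ is fixed below. If $\varepsilon_0$ is small enough, (3.2) gives $\lambda_{\log}(f)<1/K$. Take $G$ and $A$ from Lemma 2.3 with $\varepsilon=1/K$.

Given $N$, let $\rho\ge1$ satisfy $(1+R/\rho)^N\le2$; it will be increased once more. Let $W$ be an $(N,\rho)$-weight and let $u$ satisfy (3.7). Put
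$$V(t,z)=|v(t,z^t)|,\qquad U(t,z)=W(z)e^{KG(t,z)},\qquad Y=\sup V/U<\infty.$$
Let $\mathcal D$ be the expression in parentheses in (3.6).

Fix $(t,z)$, and set $I(\tau)=\int_\tau^tf(\tau',z^{\tau'})\,d\tau'$. By (2.1), for $s\le\tau\le t$ and every label $\omega$,
$$V(\tau,\omega)\le YU(t,z)\,e^{1-KI(\tau)}(1+|\omega-z|)(1+|\omega-z|/\rho)^N. \tag{4.2}$$

Follow the integral curve $Z$ of $X$ backwards from $Z(t)=z^t$. Let $w(\tau)=\chi(0,\tau)Z(\tau)$ be the label of the ray through $Z(\tau)$. Stop at the first time $\sigma$ at which $|w(\sigma)-z|=R$ or $\sigma=s$. The curve exists on $[\sigma,t]$ because it stays in a compact set.

Put $\beta(\tau)=\int_\tau^tb(\tau',Z(\tau'))\,d\tau'$. Apply Lemma 4.1 on $[\tau,t]$, with $r=LR$, to the ray with label $w(\tau)$. Here $y(\tau)=0$ and $|y(t)|\ge|w(\tau)-z|/L$. For $C_*$ large we have $C(LR)^{d+3}\le K/2$. Therefore
$$\beta(\tau)\le M-\frac{|w(\tau)-z|^2}{2L^2}+\frac K2I(\tau),\qquad\sigma\le\tau\le t. \tag{4.3}$$
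Integrating (3.5) gives
$$V(t,z)\le e^{\beta(\sigma)}V(\sigma,w(\sigma))+\int_\sigma^te^{\beta(\tau)}\big(|Ev|+|TPu|\big)(\tau,Z(\tau))\,d\tau. \tag{4.4}$$
We estimate the terms in turn.

*Data and forcing.* We have $I(\tau)\le G(t,z)$ and $W(w(\tau))\le2W(z)$. So the $TPu$ term, together with the first term if $\sigma=s$, is at most $2e^M\mathcal D\,U(t,z)$.

*Exit term.* If $\sigma>s$, then $|w(\sigma)-z|=R$. By (4.1)–(4.3), the first term is at most $YU(t,z)/4$.

*Error term.* Write $w=w(\tau)$ and $h=|\omega-w|$. Convexity gives $(1+h/\rho)^N\le1+\rho^{-1}(1+h)^N$. Hence the product of the last two factors in (4.2) is at most
$$2(1+|w-z|)\big[(1+h)+\rho^{-1}(1+h)^{N+1}\big].$$
By (3.2) and (3.3),
$$|E(\tau,w^\tau,\omega^\tau)|\le C_\ell\langle w-z\rangle^{d+1}f_\ell(\tau,z^\tau)(1+h)^{-\ell-d-1}.$$
Use $\ell=d+2$ for the first term in the bracket and $\ell=N+1$ for the second, and integrate in $\omega$. The Gaussian factor from (4.3) absorbs the powers of $\langle w-z\rangle$. We obtain
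$$e^{\beta(\tau)}|Ev|(\tau,Z(\tau))\le YU(t,z)\,e^{M-KI(\tau)/2}\big(Cf+C_N\rho^{-1}f_{N+1}\big)(\tau,z^\tau).$$
Since $I'(\tau)=-f(\tau,z^\tau)$, the integral of the right side is at most
$$YU(t,z)\,e^M\big(2C/K+C_N\rho^{-1}\|f_{N+1}\|_\chi\big).$$
Choose $C_*$ large, independently of $N$, and then choose $\rho=\rho_N$ large. The last expression is then at most $YU(t,z)/4$.

Taking the supremum in (4.4) gives $Y\le Y/2+2e^M\mathcal D$. Since $G\le A$, this proves (3.6) with $B_N=4e^{M+KA}$. ∎

### Proof of Theorem 3(c)

We follow Mizohata's idea of testing on a single packet. Suppose $\|S(t,s)\|_{L^2\to L^2}\le B$, with $B\ge1$. Define $m$ and $r$ by $e^m=4B$ and $r^2/2=m+1$. We claim that, for a small $\eta=\eta(n,L,B)>0$, every ray and every interval $J$ satisfy
$$\int_Jf(\tau,z^\tau)\,d\tau\le\eta\quad\Longrightarrow\quad\int_Jb(\tau,z^\tau)\,d\tau\le m+1.$$
Along each ray, any interval splits into at most $1+\|f\|_\chi/\eta$ intervals of this kind. So the claim implies $M<\infty$.

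Suppose the claim fails for $J=[s,s']$. Choose $t\in J$ maximizing $\int_s^tb(\tau,z^\tau)\,d\tau$. This integral exceeds $m+1$, and the integral over $[\tau,t]$ is nonnegative for every $\tau\in[s,t]$.

Follow $Z$ backwards from $z^t$ until $\tau=s$ or $|Z(\tau)-z^\tau|=r$, and define $\beta$ as before. For small $\eta$, Lemma 4.1 with $w=z$ gives
$$\beta(\tau)\ge\int_\tau^tb(\tau',z^{\tau'})\,d\tau'+\tfrac12|Z(\tau)-z^\tau|^2-1.$$
Thus $\beta\ge m$ at the stopping time. Let $\sigma<t$ be the latest time with $\beta(\sigma)=m$, so that $\beta\le m$ on $[\sigma,t]$.

Put $v(\tau,\zeta)=\langle S(\tau,\sigma)\phi_{Z(\sigma)},\phi_\zeta\rangle$. Then $|v|\le B$ and $v(\sigma,Z(\sigma))=1$. By (3.2) and (3.3), $|Ev|(\tau,Z(\tau))\le CBr^{d+1}f(\tau,z^\tau)$. For small $\eta$, (3.5) now gives
$$B\ge|v(t,z^t)|\ge e^m(1-CBr^{d+1}\eta)\ge2B,$$
a contradiction. ∎

## 5. Real symbols: proof of Theorem 3(b)

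When $b=0$, the error term cancels in the unweighted energy identity. This lets us use a very small multiple of the escape function. We prove stability with $\mathcal X=L^2$.

**The cancellation.** Fix a time at which all the $f_\ell$ are finite; almost every time has this property. The operator $\operatorname{Op}(a)$ is symmetric and $H_a$ is divergence free. So (3.4) gives $\operatorname{Re}\langle ETu,Tu\rangle=0$ for $u\in\mathcal S$. By polarization, the kernel
$$\mathcal B(z,w)=\int\Pi(z,\zeta)E(\zeta,w)\,d\zeta=(2\pi)^{-n}\langle ET\phi_w,T\phi_z\rangle$$
satisfies $\mathcal B(z,w)=-\overline{\mathcal B(w,z)}$.

**The weight.** Let $\varepsilon=\varepsilon(n,L)>0$ be a small constant, fixed below. If $\varepsilon_0$ is small enough, then $\lambda_{\rm lin}(f)<\varepsilon/2$. Given $N$, put
$$g=f+\eta f_{N+d+2},\qquad\eta=\frac{\varepsilon}{2(1+\|f_{N+d+2}\|_\chi)}.$$
Then $\lambda_{\rm lin}(g)<\varepsilon$. Take $G$ and $A$ from Lemma 2.3 applied to $g$, and set $\delta=1/(1+A)$.

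Let $W$ be an $(N,\rho)$-weight and let $u$ satisfy (3.7). Define $\mu$ by
$$\mu(t,z^t)=e^{-\delta G(t,z)}/W(z).$$
We have $0\le\delta G\le1$. By (2.1) and the definition of a weight, at each fixed time,
$$\Big|\frac{\mu(\zeta)^2}{\mu(z)\mu(w)}-1\Big|\le C\delta\varepsilon\langle\zeta-z\rangle\langle\zeta-w\rangle+\frac{C_N}\rho\langle\zeta-z\rangle^N\langle\zeta-w\rangle^N. \tag{5.1}$$

**The error term.** Since $v=TT^*v$,
$$\int\mu^2\,\bar v\,Ev=\iiint\mu(\zeta)^2\,\overline{v(z)}\,\Pi(z,\zeta)E(\zeta,w)v(w)\,d\zeta\,dz\,dw.$$
If we replace $\mu(\zeta)^2$ by $\mu(z)\mu(w)$, we get $\langle\mathcal B(\mu v),\mu v\rangle$, which is purely imaginary.

We estimate the difference using (5.1). For its two terms, use (3.3) with $\ell=d+2$ and $\ell=N+d+2$, respectively. Integrating in $\zeta$, with (3.2) and the Gaussian decay of $\Pi$, gives
$$\Big|\operatorname{Re}\int\mu^2\bar vEv\Big|\le\iint\frac{(C\delta\varepsilon f+C_N\rho^{-1}f_{N+d+2})(z)}{\langle z-w\rangle^{2d+2}}\,|\mu v|(z)\,|\mu v|(w)\,dz\,dw.$$
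By (3.2), we may move the argument of the numerator from $z$ to $w$ and still keep the integrable factor $\langle z-w\rangle^{-d-1}$. Bounding the product $|\mu v|(z)|\mu v|(w)$ by the sum of the squares, we find that the right side is at most
$$\int\big(C\delta\varepsilon f+C_N\rho^{-1}f_{N+d+2}\big)\mu^2|v|^2.$$
Fix $\varepsilon$ with $C\varepsilon\le1$; this choice does not depend on $N$ or $A$. Then choose $\rho=\rho_N$ with $C_N/\rho\le\delta\eta$. We conclude that
$$\Big|\operatorname{Re}\int\mu^2\bar vEv\Big|\le\delta\int g\,\mu^2|v|^2. \tag{5.2}$$
The same kernel bounds, together with (3.7) and $\|f_\ell\|_\chi<\infty$, show that all these integrals converge absolutely, also after integration in time.

**The energy estimate.** Here $X=H_a$, so (3.5) holds along rays. By (2.1), $\mu^2\exp(2\delta\int_0^tg)$ is nonincreasing along each ray. Hence, with every function evaluated on the ray,
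$$\big[\mu^2|v|^2\big]_s^t\le\int_s^t\Big(2\mu^2\operatorname{Re}\big(\bar v(Ev+iTPu)\big)-2\delta g\mu^2|v|^2\Big)d\tau.$$
Integrate over the labels, use that the flow preserves measure, and apply (5.2). This gives
$$\|\mu v(t)\|_2^2\le\|\mu v(s)\|_2^2+2\int_s^t\|\mu v\|_2\,\|\mu TPu\|_2\,d\tau.$$
Since $e^{-1}\le\mu(t,z^t)W(z)\le1$, estimate (3.6) follows. This completes the proof of Theorem 3. ∎

## 6. Counterexamples: proof of Theorem 2

Both examples pass a packet along an infinite chain of sites in finite time, while each ray sees only a bounded part of the symbol.

Let $t_j=j/(j+1)$. For $j\ge1$, let $\psi_j\ge0$ be a rescaled copy of one smooth bump, supported in $(t_{j-1},t_j)$ and with integral one. Given gaps $g_j\ge2$, set
$$z_0=0,\qquad z_j=z_{j-1}+(g_je_1,0),\qquad m_j=\tfrac12(z_{j-1}+z_j),\qquad\varphi_j=\phi_{z_j}.$$
The $\varphi_j$ are positive Gaussians. A Gaussian integration gives the following Weyl symbols:
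$$\langle\cdot,\varphi_{j-1}\rangle\varphi_j=\operatorname{Op}\big(2^ne^{-|z-m_j|^2}e^{-ig_j\xi_1}\big),\qquad\langle\cdot,\varphi_j\rangle\varphi_j=\operatorname{Op}\big(2^ne^{-|z-z_j|^2}\big). \tag{6.1}$$

We will take $p=\sum_j\psi_j(t)p_j(z)$, where
$$|\partial^\alpha p_j(z)|\le C_\alpha\big(e^{-|z-m_j|}+e^{-|z-z_j|}\big) \tag{6.2}$$
uniformly in $j$. Each derivative of $\psi_j$ grows polynomially in $j$, so $p\in C^\infty([0,1]\times\mathbb R^d)$. On each interval $[0,t_j]$ the generator is bounded on every $\Sigma^m$. Solutions therefore exist and are unique on $[0,1)$.

### (a) A real symbol

Take $g_j=R$ for all $j$, with $R\ge4$ large. Define $\vartheta\in(0,\pi/2)$ by $\cos\vartheta=\langle\varphi_{j-1},\varphi_j\rangle=e^{-R^2/4}$. Put
$$p_j(z)=a_*(z-m_j),\qquad a_*(z)=2^{n+1}\frac\vartheta{\sin\vartheta}\,e^{-|z|^2}\sin(R\xi_1).$$
By (6.1),
$$-i\operatorname{Op}(p_j)=\frac\vartheta{\sin\vartheta}\big(\langle\cdot,\varphi_{j-1}\rangle\varphi_j-\langle\cdot,\varphi_j\rangle\varphi_{j-1}\big).$$
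The exponential of this operator rotates the plane spanned by $\varphi_{j-1}$ and $\varphi_j$ through the angle $\vartheta$. It sends $\varphi_{j-1}$ exactly to $\varphi_j$.

Thus the solution with $u(0)=\varphi_0$ satisfies $u(t_j)=\varphi_j$. On $[t_{j-1},t_j]$ it is a unit vector in that plane. It follows that $\|u(t)\|_2=1$ while $u(t)\rightharpoonup0$ as $t\to1$. So there is no solution in $C([0,1];L^2)$.

It remains to check admissibility. Choose $R$ so large that $|\nabla a_*|\le1$ for $|z|\ge R/8$. During $[t_{j-1},t_j]$, a ray travels a total distance of at most $1$ outside the ball $B(m_j,R/8)$. Its displacement at any time in this interval is therefore at most $R/4+1\le R/2$.

Let $s_j$ be the first coordinate of $z^{t_{j-1}}-m_j$. The centres $m_j$ advance by $R$ at each step, so $s_{j+1}\le s_j-R/2$. Also, $|z^t-m_j|\ge|s_j|-R/2$ on $[t_{j-1},t_j]$. Consequently, for every $\alpha$ and uniformly over rays,
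$$\int_0^1|\partial^\alpha p(t,z^t)|\,dt\le C_{\alpha,R}\sum_je^{-|s_j|}\le C'_{\alpha,R}.$$
The case $|\alpha|=1$ shows that the rays have uniformly bounded length. They therefore extend to $t=1$, and $p$ is admissible.

Finally, $\langle S(t_j,0)\phi_0,\phi_{z_j}\rangle=1$, whereas $|z_j-\chi(t_j,0)0|\to\infty$. Thus (1.1) fails for every $N>0$. ∎

### (b) An imaginary symbol

**Choice of gaps.** For $m\ge0$, let $r_m$ be the least integer $r\ge1$ with $\Omega(2^r)\ge2^m$, and put $D_m=2^{r_m}$. By Cauchy condensation,
$$\sum_m2^{-m}(r_m-1)=\sum_{r\ge1}\ \sum_{m:\,2^m>\Omega(2^r)}2^{-m}\le\sum_{r\ge1}\frac2{\Omega(2^r)}<\infty.$$
We can therefore choose positive numbers $N_m\to\infty$ such that
$$\sigma_0:=\sum_m2^{-m}N_m\log D_m<\infty.$$
If $2^m$ is the largest power of two dividing $j$, put $g_j=D_m$ and $\eta_j=D_m^{-N_m}$. At most $2^{-m}J$ of the indices $j\le J$ correspond to a given $m$. Hence
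$$\prod_{j\le J}\eta_j\ge e^{-\sigma_0J},\qquad\sup_j\eta_jg_j^k<\infty\ \text{ for every }k. \tag{6.3}$$

**The symbol.** Choose $\Gamma>0$ with $(e^\Gamma-1)/\Gamma\ge e^{\sigma_0+1}$. Let $p_j=ib_j$, where
$$b_j=2^{n+1}\eta_je^{-|z-m_j|^2}\cos(g_j\xi_1)+2^n\Gamma e^{-|z-z_j|^2}.$$
The second part of (6.3) gives (6.2). Since $a=0$, the rays are stationary.

**The bound on $\Lambda$.** Given $k\ge1$, choose $m$ with $2^{m-1}\le\Omega(k)<2^m$. Then $D_m>k$, because $\Omega(D_m)\ge2^m$. Among any $2^m$ consecutive gaps, one is at least $D_m$. So an interval of length $k$ on the $x_1$-axis contains at most $2^m\le2\Omega(k)$ of the points $z_j$, and at most $2\Omega(k)+1$ of the points $m_j$.

A broken ray with at most $k$ pieces and unit jumps has its $x_1$-coordinate in one interval of length $k$. Tile the axis by translates of that interval and use (6.2). This gives
$$\int_\gamma|\partial^\alpha p|\le C_\alpha\,\Omega(k)\sum_{l\ge0}e^{-lk}\le C'_\alpha\,\Omega(k).$$
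Taking $k=1$ shows that $\|\partial^\alpha p\|_\chi<\infty$ for every $\alpha$. Taking $|\alpha|=2$ shows that $\Lambda(k)\le C\Omega(k)$.

**Growth of the solution.** By (6.1),
$$\operatorname{Op}(b_j)=\eta_j\big(\langle\cdot,\varphi_{j-1}\rangle\varphi_j+\langle\cdot,\varphi_j\rangle\varphi_{j-1}\big)+\Gamma\langle\cdot,\varphi_j\rangle\varphi_j.$$
Each term preserves pointwise nonnegativity. Hence $\operatorname{Op}(b_j)^k\varphi_{j-1}\ge\eta_j\Gamma^{k-1}\varphi_j$ pointwise for $k\ge1$. Summing the exponential series gives
$$e^{\operatorname{Op}(b_j)}\varphi_{j-1}\ge\eta_j\frac{e^\Gamma-1}\Gamma\,\varphi_j\ge\eta_je^{\sigma_0+1}\varphi_j.$$
The solution with $u(0)=\varphi_0$ satisfies $u(t_j)=e^{\operatorname{Op}(b_j)}u(t_{j-1})$. By induction and (6.3), $u(t_J)\ge e^J\varphi_J$ pointwise. Therefore $\|u(t_J)\|_2\ge e^J$. ∎
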